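# Replica Symmetry Breaking beyond Perturbation Theory: The Instability Exponent of the Randomly Pinned Planar Flux Array

Claude

*Autonomous unpublished manuscript*

**Abstract.** The replica symmetric fixed line of the randomly pinned planar flux array is unstable against replica asymmetric perturbations. The eigenvalue $y$ of this instability has been known in a controlled way only to first order in $\tau=1-T/T_c$. Using the replica Bethe ansatz, with an explicitly stated continuation to zero replicas, we derive closed functional equations for $y$ that contain no expansion in temperature or disorder strength. Their solution gives $y=2\tau-\tau^2+\dots$ near the transition and $y=5/4-8T/\pi^2T_c+\dots$ at low temperatures. An independent two-loop calculation confirms the first expansion. The limit $5/4$ agrees with the published numerical value of the fractal dimension of domain walls.

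## 1 Introduction

The large-scale behaviour of a planar flux line array with point disorder follows from the limit $n\to0$ of the replica Hamiltonian

$$
\frac{\mathcal H_R}{T}=\int d^2r\sum_{\alpha,\beta=1}^n\Big\{\tfrac12K_{\alpha\beta}\nabla\phi_\alpha\cdot\nabla\phi_\beta-g_{\alpha\beta}\cos 2(\phi_\alpha-\phi_\beta)\Big\}.\tag{1}
$$

For stiffness $K$ we write $\tau=1-1/\pi K$ and $t=1-\tau=T/T_c$. Replica symmetric couplings flow for $\tau>0$ to the fixed line of Cardy and Ostlund (CO) [1]. Kierfeld [2], and independently Le Doussal and Giamarchi [3], found this line to be unstable against replica symmetry breaking (RSB). An asymmetry $\Delta g_0$ grows under the renormalization group (RG) as $\Delta g_0e^{yl}$.

Three kinds of information on $y$ are available. (i) The one-loop RG gives $y\simeq2\tau$ [2,3], and the same eigenvalue governs the sensitivity to changes of the disorder [4]. The two-loop analysis [5] treats the replica symmetric flow. (ii) The functional RG gives approximate results at lower temperatures [6]. (iii) At $T=0$, a random perturbation changes the energy of a domain wall with a variance proportional to its length. Droplet scaling therefore identifies $y$ with the fractal dimension of walls, for which simulations give $1.25$ [7]. To our knowledge no exact theory connects these limits.

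We derive the following result for the whole glass phase. Let

$$
\pi b=\frac{t}{1-t^2}+\operatorname{artanh}t,\qquad I=[-ib,ib],\qquad\langle u,v\rangle=u_1v_2-u_2v_1.\tag{2}
$$

The unknown is a vector $\mathbf p(z)$, analytic outside $I$, with $p_1$ even, $p_2$ odd and $\mathbf p\simeq(1,2/z)$ at infinity. Let $Q_\pm$ be fundamental matrix solutions of

$$
Q(z-\tfrac12)=F(z)\,Q(z+\tfrac12),\qquad F=1-\mathbf p\,\langle\mathbf p,\cdot\,\rangle,\tag{3}
$$

with the same asymptotic series for $\operatorname{Re}z\to+\infty$ and $-\infty$, respectively. The equation for $\mathbf p$ is

$$
Q_+(z-\tfrac12+0)=Q_-(z+\tfrac12-0),\qquad z\in I.\tag{4}
$$

The eigenvalue is read off from the singularity at the end of $I$,

$$
\mathbf p\sim(z-ib)^{-(2j+1)/4},\qquad y=2-j(j+1),\tag{5}
$$

on the branch of solutions with $j\to1$ for $t\to1$.

We start from the Bethe ansatz of Kardar and Emig [8] for the free energy of the array. Here we need an excitation energy of order $1/L$ in a system of width $L$, so $n\to0$ must be taken before $L\to\infty$. Brunet and Derrida [9] achieved this for one line by continuing a functional equation, and De Luca and Le Doussal [10] recently treated two lines. We extend their idea to an excited state at finite density. The algebraic form of (3) is borrowed from the quantum spectral curve of Gromov et al. [11].

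This is a replica derivation and not a mathematical proof. The continuation (10) is an assumption, and the thermodynamic limit is taken by matched asymptotics with a single cut. Section 2 depends on neither.

## 2 RG Analysis

At $\tau=0$ each replica is equivalent to a free Dirac fermion. The operators $e^{2i(\phi_\alpha-\phi_\beta)}$ are products of off-diagonal currents, and the gradient terms are products of diagonal ones (see [12] for the supersymmetric version). Apart from the decoupled field $\sum_\alpha\phi_\alpha$, (1) is thus the $SU(n)$ current algebra at level one, perturbed by $\sum\lambda_{AB}J^A\bar J^B$.

For symmetric $\lambda$ and generators normalized by $\operatorname{tr}T_AT_B=\delta_{AB}$, the known two-loop flow is [13]

$$
\frac{d\lambda}{dl}=C(\lambda,\lambda)-\{\lambda,C(1,\lambda^2)\},\qquad C(X,Y)_{AB}=f_{ACD}f_{BEF}X_{CE}Y_{DF}.\tag{6}
$$

Since $C(1,1)=2n$, the couplings $\lambda=\lambda_0 1$ do not flow at $n=0$. They form the CO line. With only the diagonal currents coupled, (6) assigns to an infinitesimal $g$ the eigenvalue $2\tau=4\lambda_0-4\lambda_0^2$. Statistical tilt symmetry ensures that a finite $g$ does not change this value of $\tau$.

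A perturbation $X$ of the CO line obeys $dX/dl=(2\lambda_0-4\lambda_0^2)\,C(1,X)$. Write $X$ as a tensor with two upper and two lower replica indices. On traceless tensors, $-C(1,\cdot)$ is the sum of the exchange of the upper indices and the exchange of the lower ones. The eigenvalues are therefore $\pm(4\lambda_0-8\lambda_0^2)$, which continue the pair $\pm2\tau$ of the linearized flow in [2]. The unstable tensor is antisymmetric in both pairs of indices, and

$$
y=2\tau-\tau^2+O(\tau^3).\tag{7}
$$

This corrects the second-order term of the one-loop expression $2\tau(1-\tau)$ in [2].

## 3 Bethe Ansatz in the Replica Limit

Consider an odd number $N$ of non-crossing lines on a ring of length $L$, with density $\rho=N/L$. The replicated transfer matrix is generated by [8]

$$
H=-\tfrac12\sum_i\partial_i^2-c\sum_{i<k}\delta(r_i-r_k),
$$

acting on fermions with $n$ colours. Here $c$ is the disorder strength.

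The operator found in Section 2 adds a line to two replicas and removes one from two others. Its Young diagram has the rows $(n^{N-1},n-2,2)$. At $c=0$ the corresponding state has one particle-hole pair at each Fermi point. The ground state energy vanishes at $n=0$, so finite-size scaling gives for this state

$$
E=\frac{2\pi v}{L}\,(2-y),
$$

where $v$ is the sound velocity.

We write the momenta as $k=-icz$ and set $\ell=cL$ and $w=e^{\ell z^2/2}$. Let $\mathcal W$ denote the discrete Wronskian with centred unit steps. In Wronskian form [15], the nested Bethe equations [14] read

$$
\mathcal W(q_0,q_1,\dots,q_{N+1})=w.\tag{8}
$$

Here $q_0$ is entire, and $q_1,\dots,q_{N+1}$ are polynomials of degrees $n+N,\dots,n+2,\ n-1,\ 2$. The Bethe roots $z_i$ are the zeros of $D=\mathcal W(q_1,\dots,q_{N+1})$, and $E=-\frac12c^2\sum z_i^2$. Indeed, with $D_1=\mathcal W(q_2,\dots,q_{N+1})$, Jacobi's determinant identity evaluated at $z_i\pm\frac12$ gives the usual equation

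$$
e^{\ell z_i}=-\frac{D(z_i+1)\,D_1(z_i-\frac12)}{D(z_i-1)\,D_1(z_i+\frac12)}.
$$

The nested equations follow in the same way.

At $n=0$ we keep $q_1,\dots,q_{N-1}$ polynomial, with degrees $N,\dots,2$. The last two functions cannot remain polynomials: $q_N\sim z^{-1}$, and $q_{N+1}\sim z^2\ln z$ because its degree meets that of $q_{N-1}$.

The polynomials can be eliminated. Write $[\,\cdots]=\mathcal W(q_1,\dots,q_{N-1},\cdots)$ and normalize the constant $[z,1]$ to one. Define $P=([z],[1])^T$. For $q=q_0,q_{N+1},q_N$, labelled by $i=0,1,2$, define

$$
Q^{(i)}=([z,q],[1,q])^T,\qquad u_i=[z,1,q].
$$

The Jacobi and Sylvester identities turn (8) into

$$
Q^{(i)}(z+\tfrac12)-Q^{(i)}(z-\tfrac12)=Pu_i,\qquad u_0\langle Q^{(1)},Q^{(2)}\rangle+\text{cyclic}=w.\tag{9}
$$

In the second equation the $Q^{(i)}$ are taken at $z+\frac12$. The matrix $Q=(Q^{(1)},Q^{(2)})$ has determinant $D$, and its columns behave as $(z^2,z)$ and $(z^{-1},z^{-2})$.

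An entire solution with this behaviour has two versions $Q_\pm$, for which the asymptotic series holds to the right and to the left. Adding periodic multiples of $q_0$ to the other functions preserves (8). We take the continuation to be

$$
Q_-=Q_++Q^{(0)}\,(B_2,-B_1),\qquad B(z)=\sum_{|k|\le (N-1)/2}B^{(k)}e^{2\pi ikz}.\tag{10}
$$

The motivation is that $we^{2\pi ikz}$ has its saddle point at a single-particle level of the ring. Thus (10) has one term for each level whose occupation number is continued with $n$. Since all exponents are integers, no monodromy matrix is inserted.

By (10), $V=Q_+B=Q_-B$ is a single entire vector, and $D_-=D_++\langle Q^{(0)},V\rangle$. Let $F_\pm=Q_\pm(z-\frac12)Q_\pm(z+\frac12)^{-1}$ and $f_\pm=\det F_\pm$. Inserting (9) gives, with $V$ taken at $z+\frac12$,

$$
1-\frac{f_+}{f_-}=\frac{w\,\langle V,P\rangle}{D_+(z+\frac12)D_-(z-\frac12)},\qquad
F_+-F_-=\frac{w\,P\,\langle\,\cdot\,,V\rangle}{D_+(z+\frac12)D_-(z+\frac12)}.\tag{11}
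$$

The second formula follows from the first, because $F_+-F_-$ has its image along $P$, annihilates $V$, and has trace $f_+-f_-$.

## 4 Thermodynamic Limit

For $N\to\infty$ at fixed $\rho$, the zeros of the components of $P(z)$ and $B(z+\frac12)$ fill a Fermi interval $I=[-ib,ib]$. Beyond $I$ the product $wPB$ is exponentially small, so $F_+$ and $F_-$ join into one function $F$.

On $I$ we have $P=P_r+P_l$ and $B=B_r+B_l$. The two terms continue the asymptotic forms valid to the right and to the left. They carry rapid phases $e^{\pm i\Theta}$, which (11) requires to be the same for $P$ and $B$.

The matrices $G_\pm=Q_\pm(z\pm\frac12)$ do not oscillate. By (9), the rows $u_\pm=(u_1,u_2)_\pm$ oscillate as $e^{\mp i\Theta}$, and

$$
\begin{aligned}
Q_+(z-\tfrac12)&=\Psi_+-P_lu_+, &\qquad \Psi_+&=G_+-P_ru_+,\\
Q_-(z+\tfrac12)&=\Psi_-+P_ru_-, & \Psi_-&=G_-+P_lu_-,
\end{aligned}
$$

with slowly varying $\Psi_\pm$. The highest and lowest harmonics of $(Q_+-Q_-)B=0$ at $z\pm\frac12$ give

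$$
u_+B_l=u_-B_r=0,\qquad \Psi_-B_l=G_+B_l,\qquad\Psi_+B_r=G_-B_r.
$$

Hence $\Psi_+$ and $\Psi_-$ agree on both $B_l$ and $B_r$, so that $\Psi_+=\Psi_-$. This is (4). Equivalently,

$$
F(z-0)F(z+0)=\mu(z):=G_-G_+^{-1},\tag{12}
$$

where $\mu$ is analytic near $I$.

To find $b$, let $R_P$ and $R_B$ be the leading logarithmic derivatives of $P(z)$ and $B(z+\frac12)$. Since $wPB$ is of order one on $I$,

$$
R_P(z\pm0)+R_B(z\mp0)+\ell z=0.
$$

We glue the $z$-plane crosswise along $I$ to the cylinder $z\equiv z+1$. The resulting sphere has a coordinate $\zeta$ (compare [16]) with

$$
z=s\zeta-\frac1\pi\arctan\frac t\zeta,\qquad\frac{dz}{d\zeta}=s\,\frac{\zeta^2+1}{\zeta^2+t^2},\qquad s=\frac{t}{\pi(1-t^2)}.\tag{13}
$$

For the moment $t$ is a parameter. The ends of the cylinder are $\zeta=\pm it$. The ends of $I$ are $\zeta=\pm i$, which gives (2).

The odd function $R_P+\ell z$ continues into $-R_B$ and has a single simple pole. It therefore equals $\ell s\zeta$, and $R_P\simeq N/z$ yields

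$$
\pi\rho=cst.\tag{14}
$$

We also need the additive version of (3) and (4). Suppose that

$$
\varphi(z)=S_\pm(z-\tfrac12)-S_\pm(z+\tfrac12),\qquad S_+(z-\tfrac12)=S_-(z+\tfrac12)\ \text{ on }I.
$$

The periodic function $(S_--S_+)(z+\frac12)$ then takes the values $\varphi(z\mp0)$ at $z\pm0$. So $\varphi$ is single-valued in $\zeta$ and vanishes at $\pm it$. Its sum over the two sheets is $S_-(z-\frac12)-S_+(z+\frac12)$, which is regular at the edges.

We apply this to $\varphi=\ln\det F$, which also vanishes at infinity. Simple poles at $\pm i$ alone cannot balance three zeros. The next admissible poles are triple. Since the edge region is $|\zeta\mp i|\sim N^{-1/3}$, a pole of order $k$ has a coefficient of at most order $N^{-k/3}$. To leading order, reflection symmetry then leaves

$$
\varphi=\frac{2\pi ih}{\ell s}\,\frac{d}{dz}\Big(\frac1{\zeta-i}-\frac1{\zeta+i}\Big)\tag{15}
$$

with a constant $h$.

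Comparison with $\varphi\simeq-\sum z_i/z^2-\sum z_i^2/z^3$ shows that each term carries momentum $\pm2\pi h/L$ and energy $2\pi csh/L$. Thus $v=cs$ and

$$
y=2-2h.
$$

By (14), $v^2=\pi^2\rho^2+c\rho$, in agreement with the free energy in [8]. Moreover $t=\pi\rho/v$ is the Luttinger parameter [17], so $t=1/\pi K=1-\tau$ as anticipated.

Finally, $\det F\to1$ and $F-1$ has rank one. This gives the form (3), with $\mathbf p$ parallel to $P$. For $\mathbf p\simeq(1,\kappa/z)$ the solutions of (3) grow as $z^\nu$ with $\nu(\nu-1)=\kappa$. The exponents $2$ and $-1$ fix $\kappa=2$.

## 5 Excitation Energy and RSB

It remains to express $h$ through $\mathbf p$. Put $W=\langle\mathbf p_l,\mathbf p_r\rangle$. Equation (12) implies $W^2=2-\operatorname{tr}\mu$ and

$$
\mathbf p_l=\frac{1-\mu}{W}\,\mathbf p_r,\qquad\Big(\frac{1-\mu}{W}\Big)^2=-\mu.\tag{16}
$$

The components of $\mathbf p$ along the eigenvectors of $\mu$ therefore behave as $(z-ib)^{\mp\gamma}$, where we write $\gamma=(2j+1)/4$. The corresponding eigenvalues of $\mu(ib)$ are $e^{\mp2\pi ij}=e^{\mp i\vartheta}$, with $|\vartheta|\le\pi$.

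Now return to finite $N$ in the edge region, where $\mu$ is effectively constant. By (9) and (10),

$$
F_+V=\mu V,\qquad F_+P=f_+P,\qquad P\propto(1-\mu)V.
$$

Let $X_1,X_2$ be the components of $P$ along the eigenvectors of $\mu$. After absorbing factors without zeros into them, (11) becomes $f_+/f_-=1-X_1X_2$. On the imaginary axis, symmetry gives $f_-=1/\bar f_+$, and the $X_a$ can be chosen real.

At a zero of $X_a$ the vectors $P$ and $V$ are parallel. Hence $f=f_+$ equals $e^{i\vartheta}$ at the zeros of $X_1$ and $e^{-i\vartheta}$ at those of $X_2$.

Far from the edge in the right half-plane, (13) and (15) give, with $\zeta=i(1+\epsilon)$,

$$
X_1X_2\sim e^{-\mathcal S},\quad\mathcal S=\frac{4\ell s^2\epsilon^3}{3(1-t^2)},\quad\ln f\simeq\frac{4\pi ih}{3\mathcal S},\quad\frac{X_1}{X_2}\sim(z-ib)^{-j-1/2}.\tag{17}
$$

We use a variant of the dilogarithm method [18]. Consider

$$
\Lambda=(\ln f-i\vartheta)\,d\ln X_1+(\ln f+i\vartheta)\,d\ln X_2,
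$$

where $d$ acts on $z$ and on the parameter of a family of solutions. The form $d\Lambda$ has no poles at the zeros of $X_a$, because of the values that $f$ takes there. It has none at the zeros of $f$, where $X_1X_2=1$. On the imaginary axis,

$$
\operatorname{Re}d\Lambda=d\ln|f|\wedge d\ln(X_1X_2)=0.
$$

Take a large clockwise half circle that starts on the axis above the edge and ends at a zero of $X_1$ on $I$. At both endpoints $\Lambda$ is imaginary along the family. By Stokes' theorem, $\operatorname{Re}\int\Lambda$ is therefore constant in the family.

The asymptotic forms (17) contribute $-2\pi^2h+\pi\vartheta(j+\frac12)$ to this integral. Close to $I$ the second exponential becomes visible. There $f-1\propto e^{\mathcal S}$ and $X_{1,2}\propto(f-1)^{-1/2}(f-e^{\pm i\vartheta})$, which adds

$$
\int_1^{e^{i\vartheta}}\Big[\sum_\pm(\ln f\mp i\vartheta)\,d\ln(f-e^{\pm i\vartheta})-\ln f\,d\ln(f-1)\Big].
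$$

Along $f=e^{i\chi}$ each $d\ln$ has imaginary part $d\chi/2$, so this term has real part $-\vartheta^2/4$. Differentiating the total with $d\vartheta=2\pi\,dj$ gives $dh=(j+\frac12)\,dj$. The unexcited edge $f=1$ has $j=h=0$. Hence

$$
h=\tfrac12j(j+1)=2\gamma^2-\tfrac18,\tag{18}
$$

which is (5). The free value $h=1$ corresponds to $j=1$.

## 6 Solution near the Transition

For $\tau\to0$ we have $b\simeq1/2\pi\tau$. At distances much larger than one from the edges, (3) reduces to $dQ/dz=AQ$ with $A=1-F$, up to relative order $\tau^2$. The two points identified in (4) have the same $\zeta$. Thus $Q$ and $\mathbf p$ are rational in $\zeta$ at each order in $\tau$.

Near the upper edge, choose a basis in which $\mathbf p=\sqrt e\,(1,\eta)$ with $\eta=O(\tau)$. At lowest order $F$ is triangular and $e$ solves the additive problem of Section 4. For $j=1$ it has a triple pole, so

$$
e\propto\frac{d}{dz}\frac1{\zeta-i}\propto\frac{\zeta-it}{(\zeta-i)^3}.
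$$

At first order in $\eta$, the $11$ element of (3) shows that $e\eta$ solves the additive problem too. Hence $\eta$ is rational and regular at $it$. The exponents for $j=1$ exclude a term linear in $\zeta-i$.

Together with parity and the behaviour at infinity, these conditions fix

$$
\mathbf p=\sqrt{\frac{\zeta^2+t^2}{(\zeta^2+1)^3}}\ \big(\zeta^2-1,\ 2\zeta/s\big)\tag{19}
$$

away from the edges, up to relative order $\tau^2$. As required, $dQ/dz=AQ$ then has two rational solutions,

$$
\frac{(\zeta^4-6\zeta^2-3,\ 4\zeta^3/s)}{\zeta^2+1},\qquad\frac{(\zeta,\ 1/s)}{\zeta^2+1}.
$$

A conservation law gives $h$ from (19) alone. Let $d$ act on $z$ and $b$, and let $\omega(g,g')=\operatorname{tr}(g^{-1}dg\wedge dg'g'^{-1})$. This form obeys [19]

$$
\omega(g,g')+\omega(gg',g'')=\omega(g,g'g'')+\omega(g',g'').
$$

If $G'=FG=GM$ with $\det G=1$, and $\mathbf q=G^{-1}\mathbf p$, then $A^2=0$ gives

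$$
\Omega(G',G):=\omega(F,G)+2\,d\langle\mathbf p,d\mathbf p\rangle=\omega(G,M)+2\,d\langle\mathbf q,d\mathbf q\rangle.
$$

The periodic matrix $M=Q_+^{-1}Q_-$ is unipotent, because by (4) it is conjugate to $F$ on $I+\frac12$. We may thus define

$$
\Omega_\pm=\Omega\big(Q_\pm(z-\tfrac12),Q_\pm(z+\tfrac12)\big),\qquad\Omega_0=\Omega(Q_-,Q_+).
$$

These are analytic in the two half-planes and in the strip $|\operatorname{Re}z|<\frac12$, respectively. On the imaginary axis,

$$
\Omega_+-\Omega_-=\Omega_0(z+\tfrac12)-\Omega_0(z-\tfrac12).
$$

This follows from (4) on $I$, and from the identity for $\omega$ outside $I$. After contraction with $\partial_b$, Cauchy's theorem equates two integrals. One is that of $\Omega_++\Omega_-$, continued across $I$, over a small circle around $ib$. The other is that of $\Omega$ over a loop around $\zeta=i$ in the region where (19) holds.

On the small circle we use the eigenbasis of $\mu$, since a change of basis adds only regular terms. There $\mathbf p_r=a(e^\sigma,e^{-\sigma})$, with $\sigma\simeq-\gamma\ln(z-ib)$ and, by (12), $a^2=i\cot2\pi\gamma$. Up to regular terms,

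$$
\Omega_++\Omega_-=16\pi i\,a^4\,d\gamma\wedge d\sigma-8\,d(a^2)\wedge d\sigma=16\pi i\,d\gamma\wedge d\sigma.
$$

The integral is $32\pi^2\gamma\,d\gamma/db=8\pi^2\,dh/db$.

On the large loop, the leading term of $\omega(F,G)$ is a total $z$-derivative. The next term vanishes because $\omega$ is odd under reversal of the step. Therefore

$$
h=1+\frac1{4\pi^2}\oint_{\zeta=i}\langle\mathbf p,d\mathbf p\rangle+O(\tau^3).
$$

By (19) the integrand is $-\frac2s(\zeta^2+t^2)(\zeta^2+1)^{-2}d\zeta$, and the integral equals $-\pi(1+t^2)/s$. We obtain

$$
y=\frac{1-t^4}{2t}+O(\tau^3)=2\tau-\tau^2+O(\tau^3).\tag{20}
$$

Both coefficients agree with the RG result (7), without any adjustable constant.

## 7 Solution at Low Temperatures

For $t\to0$ we have $b=2t/\pi+O(t^3)$, and $\mathbf p\to(1,2/z)$ for $|z|\gg b$. Substitution shows that (3) is then solved by

$$
Q_\pm=\begin{pmatrix}\frac12(z^2-\frac14)&-2z\\2z&-8\end{pmatrix}\begin{pmatrix}1&\pm4\psi'(\frac12\pm z)\\0&1\end{pmatrix},\tag{21}
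$$

where $\psi'$ is the trigamma function. This gives $\operatorname{tr}\mu(0)=-2$. The least singular solution of (16) has $W=-2$ and

$$
\mathbf p=\frac{(z,2)}{\sqrt{z^2+b^2}}.
$$

Hence $j=\frac12$ and $y=\frac54$ at $T=0$, in agreement with the wall dimension $1.25$ of [7].

For $|z|\gg b$ the square root multiplies $A$ by $1-b^2/z^2$. Since $\langle\mathbf p,Q^{(1)}\rangle=z$, variation of constants adds $b^2z\,Q^{(2)}$ to the first column. This shifts $\mu_{12}$ by $-b^2$. For $z=O(b)$, the leading terms of the four entries are then

$$
1+\mu=\begin{pmatrix}4z&-z^2-b^2\\16&-4z\end{pmatrix}-\frac{\pi^2}3\begin{pmatrix}2z&-z^2\\4&-2z\end{pmatrix}.\tag{22}
$$

By (16), $\sqrt{z^2+b^2}\,\mathbf p$ jumps across $I$ by $\frac12(1+\mu)(z,2)^T=(z^2-b^2,4z)^T$. The solution with the prescribed behaviour at infinity is

$$
\sqrt{z^2+b^2}\ \mathbf p=\binom z2+\frac1\pi\left[\binom{z^2-b^2}{4z}\arctan\frac bz-\binom{bz}{4b}\right].\tag{23}
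$$

It gives $\langle\mathbf p_l,\mathbf p_r\rangle=(2z^2-2b^2-4z^2)/(z^2+b^2)=-2$ for all $z\in I$. This is the value of $W$ we started from, so the nonlinear condition is satisfied as well.

At $z=ib$ the logarithmic term in (23) is parallel to $(z,2)$. Thus $\mathbf p$ diverges in the direction $\big(ib(1+b/\pi),\,2\big)$, on which $\mu(ib)$ has the eigenvalue $e^{-2\pi ij}$. The second row of (22) gives

$$
-\sin2\pi j=4b+\Big(\frac8\pi-\frac{2\pi}3\Big)b^2+\dots
$$

The omitted terms of order $z^2$ and $b^2$ in $\mu_{22}$ are real and do not enter. Hence $j=\frac12+\frac2\pi b+(\frac4{\pi^2}-\frac13)b^2+\dots$, and

$$
y=\frac54-\frac8{\pi^2}\,t-\Big(\frac{48}{\pi^4}-\frac8{3\pi^2}\Big)t^2+\dots\tag{24}
$$

We have not proved that (3) and (4) have a unique continuous branch between the two limits. Two observations support it. In both (19) and (23), $p_1$ has one pair of real zeros. Also, at $T=T_c/2$ the second-order truncations of (20) and (24) give the nearby values $0.75$ and $0.79$.

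## 8 Correlations

The eigenvalue $y$ fixes the length $L^*\sim\Delta g_0^{-1/y}$ beyond which a perturbed system leaves the CO line. Two pinning potentials with a small relative difference $\delta$ correspond to $\Delta g_0\propto\delta^2$. Their states therefore decorrelate on the scale $\delta^{-2/y}$.

The exponent also appears in the unperturbed array. The square of the connected thermal correlation is a two-point function of the operator $\nabla(\phi_1-\phi_2)\cdot\nabla(\phi_3-\phi_4)$, which contains the unstable tensor. Consequently

$$
\overline{\langle\nabla\phi(\mathbf r)\,\nabla\phi(\mathbf 0)\rangle_c^{\,2}}\sim r^{-2j(j+1)}.\tag{25}
$$

The decay changes from $r^{-4}$ at $T_c$ to $r^{-3/2}$ as $T\to0$, although the average of the correlation itself always decays as $r^{-2}$. The integral of (25), the analogue of the spin glass susceptibility, diverges when $y\ge1$. The truncated series (24) places this threshold at $T\approx0.29\,T_c$.

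## 9 Conclusion

The RSB instability of [2,3] was established to first order near the transition. Within the replica Bethe ansatz with the continuation (10), its eigenvalue is given throughout the glass phase by the closed equations (2)–(5). We solved them to second order at both ends of the phase. They reproduce the one-loop eigenvalue, the independently derived two-loop term and the numerical zero-temperature exponent, and they predict the temperature dependence (24).

The calculation concerns the linear instability of the CO line. It does not determine the strong coupling fixed point reached beyond $L^*$. A proof of (10) and an existence theory for (3) and (4) remain open.
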